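\documentclass[11pt, onecolumn]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\bH}{{\bf H}}
\newcommand{\bg}{{\bf g}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{Slot Combining and the Feedback Cost of Interference Alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $K$-user Rayleigh fading interference channel is studied in which the
transmitters learn the channel only through a rate-limited feedback link.
Interference alignment achieves $K/2$ degrees of freedom (DoF), but known
schemes use an amount of feedback quadratic in $K$, while known converses
require only a linear amount. It is shown that the minimum feedback rate for
$K/2$ DoF is, to leading order in the SNR $P$, exactly
$\frac{K(K-2)}{2}\log_2 P$ bits per channel use. This rate is attained by
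treating two time slots as two receive antennas and applying
quantization-based combining, with past slots as the codebook. More generally,
$\beta\log_2 P$ bits yield $\min\{K/2,\sqrt{\beta/2}\}$ DoF, up to an additive
constant that depends on neither $K$ nor $\beta$. The scheme uses a feedback
encoder that sees the whole channel matrix. The converse holds for arbitrary
codes and arbitrary feedback, whether local or joint, causal or not.
\end{abstract}

\section{Introduction}

Interference alignment lets each of $K$ interfering links operate at half of
its interference-free rate at high SNR \cite{CJ,NGJV}, but it relies on precise
channel state information (CSI) at the transmitters. The cost of delivering
this information is one of the main obstacles to its use \cite{EPH}. Limited
feedback schemes that preserve the full multiplexing gain are known
\cite{TB,KV,RG}. In these schemes every receiver describes its channels to all
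transmitters, so the total load grows as $K^2\log P$. The strongest converse
that we know of, due to Davoodi and Jafar \cite{DJ}, requires a load of only
order $K\log P$. This leaves open how much feedback alignment really needs.

In this paper we answer this question for the fast fading channel. The starting
point is Jindal's \textit{quantization-based combining} (QBC) for the MIMO
downlink \cite{Jindal}. In QBC a mobile with several antennas chooses its
combiner together with the quantization vector. The codeword then has to be
close only to a subspace, and the feedback cost is set by the codimension of
that subspace. A single antenna receiver has no antennas to combine, but it can
combine two time slots in which the same symbols were sent. We use the stored
past slots as a random codebook and feed back one index for every two slots.
We refer to this as \textit{slot combining}.

One way to state the outcome is through the feedback needed for a given
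throughput. Let $\beta^*(D)\log_2 P$ be the least feedback rate at which $D$
DoF can be achieved. We prove that
\begin{equation}\label{eq-main}
\beta^*(K/2)=\frac{K(K-2)}{2},\qquad
2D(D-4)\le\beta^*(D)\le 2D(D-1)+\frac18\quad(1\le D\le K/2).
\end{equation}
The first value is half of what it costs to quantize each receiver's
interference direction in every slot.

Equivalently, (\ref{eq-main}) determines the DoF available from any feedback
budget to within $3.5$, for every number of users. No code, linear or not, can
improve on the leading term of slot combining.

The scheme builds on earlier work. Pairing slots is the idea of ergodic
alignment \cite{NGJV}. Johnson, Aldridge and Piechocki \cite{JAP} allowed
general receive combinations in order to shorten its delay over finite fields,
and the matching condition we use appears there. Kang and Choi \cite{KC} fed
back time indices in a setting with delayed feedback. Most of our work is in the
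converse. It rests on two entropy inequalities modeled on the projection
theorems of Falconer \cite{Falconer} and Kaufman \cite{Kaufman}. Like
\cite{DJ}, the second of these studies pairs of inputs that a receiver cannot
tell apart.

Section \ref{sec-system} gives the model and background. Section
\ref{sec-simple} describes a simple matching method that motivates slot
combining, which is the subject of Section \ref{sec-comb}. Section
\ref{sec-analysis} analyzes the scheme and states the converse, whose proof is
in the appendices. Section \ref{sec-compare} compares feedback methods, and
Section \ref{sec-conc} concludes.

\section{System Model and Preliminaries}\label{sec-system}

There are $K\ge3$ transmitter-receiver pairs with one antenna per node. In slot
$t=1,\ldots,n$, receiver $k$ observes
\begin{equation}
y_k(t)=\sum_{j=1}^K h_{kj}(t)X_j(t)+z_k(t).
\end{equation}
All gains and noise terms are iid $\mathcal{CN}(0,1)$. We write $\bH$ for the
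collection of all gains and $h_k$ for those of receiver $k$. Transmitter $j$ has
a uniform message $W_j$ of rate $R_j$ and satisfies
$\sum_t\E|X_j(t)|^2\le nP$. The messages are independent of each other and of
the channel. The receivers know $\bH$.

\subsection{Rate-Limited Feedback Model}

At the start of each slot, a feedback encoder that has seen the gains up to and
including that slot broadcasts a message without error. The whole feedback
sequence $F$ takes at most $2^{nB}$ values. The symbol $X_j(t)$ is a function
of $W_j$ and of the feedback received so far. As in \cite{KC}, the feedback may
depend on the entire channel matrix. This describes, for example, base stations
that share their CSI and control the mobiles over a limited link. Separate
feedback from each receiver, of total rate $B$, is a special case.

Let $\beta^*(D)$ be the infimum of $\limsup_{P\to\infty}B/\log_2P$ over all
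families of achievable rates with
$\liminf_{P\to\infty}\sum_kR_k/\log_2P\ge D$. One DoF is available without
feedback, and $K/2$ is the maximum \cite{CJ}.

The converse uses only three facts: $(F,\bH)$ is independent of the messages and
the noise, $I(F;\bH)\le nB$, and $X_j$ is a function of $(W_j,F)$. It therefore
also covers noncausal feedback.

\subsection{Quantization-Based Combining}

Consider a receiver with $N_r$ antennas, each of which sees an iid Gaussian
vector in $\C^M$, where $M>N_r$. By combining its antennas, the receiver can
produce an effective channel in any direction of their span. The squared sine
of the angle between a fixed unit vector and this span is beta$(M-N_r,N_r)$
\cite[Lemma 1]{Jindal}, so it is below $1/P$ with probability of order
$P^{-(M-N_r)}$. An index of about $(M-N_r)\log_2P$ bits thus suffices to keep
the residual interference at the noise level.

\subsection{Known Lower Bound}

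For real channels, Davoodi and Jafar \cite[Theorem 1]{DJ} show that the sum DoF
is at most $1+\alpha_2+\cdots+\alpha_K$ if the transmitters' conditional density
for the gains of user $k$ is $O(P^{\alpha_k/2})$ per coefficient. They interpret
$\alpha_k$ as the feedback exponent of user $k$. Read in this way, their bound
requires a total exponent of $D-1$.

\section{Slot Matching without Combining}\label{sec-simple}

The method of this section is included only as motivation. The transmitters
first send fresh symbols in a large number of slots, without any feedback. We
call these slots the \textit{pool}. In each later slot, the feedback encoder
names a pool slot whose $K(K-1)$ cross gains agree with the current ones to
within $P^{-1/2}$, and the transmitters repeat the symbols of that slot. Each
receiver subtracts its two outputs, which removes the interference. This is a
variant of ergodic alignment \cite{NGJV}.

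The pool must contain roughly $P^{K(K-1)}$ slots, and an index is sent in half
of all slots. The feedback exponent is therefore $K(K-1)/2$. The fixed
subtraction is wasteful, because it makes no use of the receiver's freedom to
weight its two outputs.

\section{Slot Combining}\label{sec-comb}

\subsection{General Description}

Let $m$ users be active, where $3\le m\le K$. When slots $s$ and $t$ carry the
same symbols, receiver $k$ acts as a two-antenna receiver facing $m$ inputs. It
needs the span of its two channel vectors to pass close to the $k$-th coordinate
vector. This is the QBC condition with $M=m$ and $N_r=2$, so it costs an
exponent of $m-2$ per receiver rather than $m-1$.

Let $\bg_k(t)\in\C^{m-1}$ list the cross gains of receiver $k$. The condition
holds when $\bg_k(s)$ and $\bg_k(t)$ are nearly parallel. The lines in
$\C^{m-1}$ form a compact manifold of real dimension $2(m-2)$. They can
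therefore be split into $O(P^{m-2})$ classes such that any two lines in one class
contain unit vectors at distance at most $P^{-1/2}$. The \textit{label} of a slot
is the list of the classes of $\bg_1(t),\ldots,\bg_m(t)$. It takes
$Q=O(P^{m(m-2)})$ values.

\subsection{Algorithm Summary}

A frame has $2\ell$ slots, where $\ell=Q\lceil\log_2P\rceil$.
\begin{enumerate}
\item In each of the first $\ell$ slots, every active transmitter sends a fresh
code symbol.
\item In each later slot $t$, the feedback encoder sends the index of the first
unmatched pool slot $s$ with the same label, or zero if there is none.
\item The transmitters repeat their symbols from slot $s$. They stay silent if
the index is zero.
\item Receiver $k$ chooses $\theta$ so that the normalized vectors satisfy
$\|\tilde\bg_k(s)-e^{i\theta}\tilde\bg_k(t)\|\le P^{-1/2}$, and forms
\begin{equation}\label{eq-comb}
\frac{\|\bg_k(t)\|\,y_k(s)-e^{i\theta}\|\bg_k(s)\|\,y_k(t)}
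{\sqrt{\|\bg_k(s)\|^2+\|\bg_k(t)\|^2}} .
\end{equation}
\end{enumerate}
The transmitters never learn any gain of a pool slot before they use it, and
they need not know the combiners.

\section{Feedback Analysis}\label{sec-analysis}

We first compute the rate of slot combining. We then state two inequalities
that limit every scheme, and finally give the minimum feedback rate.

\subsection{Achievable Rates}

\begin{lemma}\label{lem-match}
The expected fraction of unmatched pool slots is at most $(2\log_2P)^{-1/2}$.
\end{lemma}
\begin{proof}
Let label $q$ have probability $\pi_q$, and let it occur $n_q$ and $n_q'$ times
in the two halves of the frame. The expected number of unmatched pool slots is
\[
\tfrac12\sum_q\E|n_q-n_q'|\le\tfrac12\sum_q\sqrt{2\ell\pi_q}\le\sqrt{\ell Q/2}.
\]
Dividing by $\ell$ gives the claim.
\end{proof}

\begin{lemma}\label{lem-rate}
Slot combining gives each active user rate $\frac12\log_2P-o(\log P)$, with
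$B\le\frac{m(m-2)}{2}\log_2P+O(\log\log P)$.
\end{lemma}
\begin{proof}
Use iid $\mathcal{CN}(0,P)$ symbols. In (\ref{eq-comb}) the noise has unit
variance and the interference has power at most $\|\bg_k(s)\|^2$. The matching
and the unit norm combiner depend only on cross gains. Given all cross gains,
the gain $c$ of the desired symbol is therefore $\mathcal{CN}(0,1)$. A matched
pair thus carries at least $\log_2(P|c|^2)-\log_2(1+\|\bg_k(s)\|^2)$ bits.

Since the symbols are independent, the mutual information of a frame is at
least the sum of these terms. By Lemma \ref{lem-match}, the sum has mean
$\ell(1-o(1))\log_2P$. Frames are iid, so coding across frames achieves this
rate. Finally, $B\le\frac12\log_2(\ell+1)$.
\end{proof}

Hence $\beta^*(m/2)\le m(m-2)/2$ for $m=3,\ldots,K$, and the same bound holds
trivially for $m=2$. These points lie on the parabola $2D(D-1)$. Time sharing
between neighboring points exceeds the parabola by at most $1/8$, so
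\begin{equation}\label{eq-upper}
\beta^*(D)\le2D(D-1)+\tfrac18,\qquad 1\le D\le K/2 .
\end{equation}

\subsection{Signal Levels}\label{sec-levels}

For the converse we divide signals into levels, in the spirit of \cite{ADT}.
Fix an integer $L\ge2$, and put $b=\lceil P^{1/(2L)}\rceil$ and
$\sigma_s=b^{L-s}$ for $s=0,\ldots,L$. For $x\in\C$, let $[x]_s$ be the square
containing $x$ in the grid of side $\sigma_s$. These grids are nested.

A \textit{cell} is a pair $(t,s)$ with $1\le t\le n$ and $1\le s\le L$, so there
are $N=nL$ cells. A \textit{profile} is a set $u$ of cells that has the form
$\{(t,s):s\le u_t\}$. Unions and intersections of profiles are profiles, and
$\top$ denotes the set of all cells. For a signal $X$ we write
$X^u=([X(t)]_{u_t})_{t\le n}$, componentwise if $X$ is a vector. In particular,
$X^\emptyset$ is the quantization at level $0$.

In the lemmas below and in the appendices, logarithms and entropies are to the
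base $b^2$. One cell of a scalar signal then carries at most one unit. The symbol
$O(n)$ denotes a term bounded by $n$ times a constant depending only on $K$,
provided that $P$ is large in terms of $(K,L)$ and $n$ is large in terms of
$(K,L,P)$. After division by $N$, such a term is $O(1/L)$.

An entropy of at most $C(K,L)\,n$ \textit{bits} is called \textit{negligible}.
It is $O(n)$ in our units. Every random profile has negligible entropy. Also, a
random $J\in\mathbb Z^d$ has entropy at most $C_d(1+\E\log_2(1+\|J\|))$ bits.
So a quantized signal has negligible conditional entropy whenever it is known up
to a number of grid steps whose logarithm has bounded mean, on average over the
slots. We refer to this as \textit{rounding}.

The first inequality says that a receiver's output is pure noise below a
certain profile, and that whatever the output leaves unknown about the input
within that profile must be paid for by feedback.

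\begin{lemma}\label{lem-F}
Let $h\in\C^{K\times n}$ have iid $\mathcal{CN}(0,1)$ entries. Let
$X\in\C^{K\times n}$ be independent of $h$ given $V$, and suppose that $V$
determines $X^\emptyset$. Put $Y(t)=h(t)^TX(t)$. There is a random profile $U$
such that
\begin{align}
H(Y^\top\mid Y^U,U,h,V)&\ge N-\E|U|-O(n),\label{eq-Fa}\\
H(X^U\mid Y^U,U,h,V)&\le I(h;V)+O(n).\label{eq-Fb}
\end{align}
\end{lemma}
\begin{proof}
See Appendix \ref{app-F}.
\end{proof}

The second inequality concerns a single interferer. Wherever that interferer
cannot be decoded, each unit of signal space left unoccupied costs one unit of
feedback.

\begin{lemma}\label{lem-K}
Let $g\in\C^n$ have iid $\mathcal{CN}(0,1)$ entries. Let $X,Z\in\C^n$ be jointly
independent of $g$ given $V$, with $H(X^\emptyset,Z^\emptyset)$ negligible. Put
$Y(t)=g(t)X(t)+Z(t)$. For every random profile $U$ there is a random profile
$u\subseteq U$ such that
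\begin{align}
H(X^u\mid Y^U,u,U,g,V)&=O(n),\label{eq-Ka}\\
\E|U\setminus u|-H(Y^U\mid Y^u,u,U,g,V)&\le I(g;V)+O(n).\label{eq-Kb}
\end{align}
\end{lemma}
\begin{proof}
See Appendix \ref{app-K}.
\end{proof}

\subsection{Minimum Feedback Rate}

\begin{theorem}\label{thm-full}
For $K\ge3$ we have $\beta^*(D)\ge(K-2)(3D-K)$. Consequently,
\[
\beta^*(K/2)=\frac{K(K-2)}{2},
\]
and for $K=3$ we have $\beta^*(D)=3(D-1)$ on the whole range $1\le D\le3/2$.
\end{theorem}
\begin{proof}
The lower bound is proved in Appendix \ref{app-full}. The matching upper bounds
follow from Lemma \ref{lem-rate} and time sharing.
\end{proof}

For smaller $D$ a code has far more freedom. A receiver may use only a few
slots, and a transmitter may repeat its symbols in slots that its own receiver
ignores. The next result shows that this freedom does not change the leading
term.

\begin{theorem}\label{thm-curve}
For $K\ge3$ and $1\le D\le K/2$,
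\[
2D(D-4)\le\beta^*(D)\le2D(D-1)+\tfrac18 .
\]
\end{theorem}
\begin{proof}
The upper bound is (\ref{eq-upper}). The lower bound is proved in Appendix
\ref{app-curve}.
\end{proof}

Solving for $D$ shows that the largest sum DoF $D^*(\beta)$ available with
$\beta\log_2P$ feedback bits per slot satisfies
\begin{equation}
\min\Big\{\frac K2,\ \sqrt{\frac\beta2}+\frac12\Big\}\le D^*(\beta)\le
\min\Big\{\frac K2,\ \sqrt{\frac\beta2}+4\Big\}.
\end{equation}
Once $K$ exceeds about $\sqrt{2\beta}$, additional users can add only a bounded
number of DoF.

\section{Performance Comparisons}\label{sec-compare}

\subsection{Alternate Feedback Methods}

If each receiver knows only its own gains, it can report the class of $\bg_k(t)$
in every slot. The transmitters can then carry out the matching of Section
\ref{sec-comb} themselves. This costs a total exponent of $K(K-2)$, and is the
analog for our channel of the direction feedback used in \cite{TB,RG}. Theorem
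\ref{thm-full} shows that no local method can improve on it by more than a
factor of two. Table \ref{tab} summarizes the comparison.

\begin{table}[h]
\centering
\begin{tabular}{l|l|l}
 & Encoder sees & Exponent for $K/2$ DoF\\ \hline
Direction feedback & one receiver's gains & $K(K-2)$\\ \hline
Slot matching & all gains & $K(K-1)/2$\\ \hline
Slot combining & all gains & $K(K-2)/2$\\ \hline
Lower bound from \cite{DJ} & (density condition) & $K/2-1$\\ \hline
Lower bound of Theorem \ref{thm-full} & all gains, noncausally & $K(K-2)/2$\\ \hline
\end{tabular}
\caption{Summary of Feedback Exponents}\label{tab}
\end{table}

\subsection{Delay}

Like other forms of ergodic alignment, slot combining has a long delay. Its
frame length is of order $P^{m(m-2)}\log P$. It should be regarded as a means of
identifying the fundamental limit, and not as a practical design. The lower
bounds hold at every delay.

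\section{Conclusion}\label{sec-conc}

We have found the minimum rate of channel feedback at which the fast fading
interference channel keeps its $K/2$ DoF, and we have determined the DoF at every
other feedback rate to within a constant. The optimal method applies the
combining principle of QBC across time and sends only the index of a past slot.

Three questions remain. For $K\ge4$ we have not shown that time sharing between
the points $(m/2,\,m(m-2)/2)$ is exactly optimal. For purely local feedback our
bounds at $K/2$ DoF differ by a factor of two. Finally, the converse uses the
independence of the fading from slot to slot, and does not cover longer
coherence blocks.

\appendices

\section{Proof of Lemma \ref{lem-F}}\label{app-F}

The argument adapts the $L^2$ method of \cite{Falconer} to $n$ slots, each with
its own resolution. Here $C$ denotes constants that depend only on $(K,L)$.

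Let $\mu$ be the law of $X$ given $V$, and let $\rho$ be the law of $Y$ given
$(h,V)$. A \textit{$u$-box} is a level set of $X^u$ or of $Y^u$. Let $D_u$ be the
$u$-box containing $Y$. Its volume is $\vol(u)=b^{2(N-|u|)}$. Define
\begin{equation}\label{eq-U}
U=\arg\max_u\ \big\{\log\rho(D_u)+(1-1/L)|u|\big\},
\end{equation}
with ties broken by a fixed rule, and put $\Gamma=\E[-\log\rho(D_U)]$. For each
$u$, $\rho$ is a probability distribution on the $u$-boxes, and
$\Pr(U=u,Y\in D\mid h,V)\le\rho(D)$. Hence
\begin{equation}\label{eq-Gamma}
H(Y^U\mid U,h,V)\le\Gamma\le H(Y^U\mid U,h,V)+H(U).
\end{equation}
Comparing $U$ with $\top$ in (\ref{eq-U}) gives
$H(Y^\top\mid h,V)\ge\Gamma+N-\E|U|-n$. Together with (\ref{eq-Gamma}), this
proves (\ref{eq-Fa}). The proof of (\ref{eq-Fb}) has five steps.

\textit{Step 1: classes.} Since $V$ determines $X^\emptyset$, at most $b^{2KN}$
input $u$-boxes have positive mass. Let $m_u(x)$ be the minimum of $KN$ and
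$\lfloor-\log\mu(\text{the $u$-box of }x)\rfloor$. Let $\mu_{u,m}$ be the
restriction of $\mu$ to $\{m_u=m\}$, and let $\nu_{u,m}$ be its image under $h$.
The measure $\mu_{u,m}$ lives on at most $b^{2(m+1)}$ boxes, each of mass at most
$b^{-2m}$. In particular,
\begin{equation}\label{eq-class}
H(X^U\mid U,V)\le\E\,m_U(X)+O(n).
\end{equation}

\textit{Step 2: kernels.} Let $G_a$ be the density of $\mathcal{CN}(0,a)$, and
let $G_u$ be the product over $t$ of $G_{\sigma_{u_t}^2}$. For $s\ge1$ put
$a=\sigma_s^2$, $a'=\sigma_{s-1}^2/(K+1)$, and
\[
\Phi_s=G_a*(\delta_0-G_{a'})^{*K},\qquad \Psi_s=G_a-\Phi_s .
\]
For large $b$, $\Psi_s$ is a combination, with bounded coefficients, of Gaussians
whose variances lie in $[a',\sigma_{s-1}^2]$. Thus
\begin{equation}\label{eq-dom}
|\Psi_s|\le CG_{\sigma_{s-1}^2},\qquad
|\Phi_s|\le G_{\sigma_s^2}+CG_{\sigma_{s-1}^2}.
\end{equation}
For $T\subseteq\{t:u_t\ge1\}$, let $\kappa_{u,T}$ be the product kernel that uses
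$\Psi_{u_t}$ for $t\in T$, $\Phi_{u_t}$ in the other slots with $u_t\ge1$, and
$G_{\sigma_0^2}$ where $u_t=0$. Then $G_u=\sum_T\kappa_{u,T}$. Define
\[
e_{u,m}(D)=\sum_{|T|<n/L}\int_D|\kappa_{u,T}*\nu_{u,m}|^2,\qquad
\mathcal E_{u,m}(h)=e_{u,m}(\C^n).
\]
Let $\bar{\mathcal E}_{u,m}$ be the mean of $\mathcal E_{u,m}(h)$ when $h$ has the
iid Gaussian law $\gamma$ and $V$ is held fixed.

\textit{Step 3: mean energy.} For Gaussian $h(t)$ and $w\in\C^K$ we have
$\E\,G_a(h(t)^Tw)=1/(\pi(a+\|w\|^2))$. The mean of
$\|\kappa_{u,T}*\nu_{u,m}\|_2^2$ therefore equals
\[
\iint\prod_t\phi_t(x(t)-x'(t))\,d\mu_{u,m}(x)\,d\mu_{u,m}(x'),
\]
where $|\phi_t|\le C\sigma_{u_t}^{-2}$ in every slot. In a slot that uses
$\Phi_s$,
\[
0\le\phi_t(w)=\frac1\pi\int_0^\infty e^{-(2a+\|w\|^2)\tau}(1-e^{-a'\tau})^{2K}d\tau
\le C\sigma_s^{-2}\Big(1+\frac{\|w\|^2}{\sigma_{s-1}^2}\Big)^{-2K}.
\]
Fix $x$, and sum the supremum of $|\phi_t|$ over the level-$u_t$ cubes that can
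contain $x'(t)$. The sum is at most $C\sigma_{u_t}^{-2}b^{2K}$ for $t\notin T$,
and at most $C\sigma_{u_t}^{-2}b^{2KL}$ for $t\in T$. Each box has mass at most
$b^{-2m}$, and $|T|<n/L$. Hence
\begin{equation}\label{eq-mean}
\bar{\mathcal E}_{u,m}\le C^nb^{4Kn-2m}/\vol(u).
\end{equation}

\textit{Step 4: a likely event.} Let $\imath=\log(dP_{h|V}/d\gamma)(h)$. With
probability at least $1-2^{-n}$, the following hold for all $u$ and for
$m=m_u(X)$:
\begin{align}
\nu_{u,m}(D_u)&\ge C^{-n}\rho(D_u),\label{eq-E1}\\
\sup_{y\in D_u}(G_u*\rho)(y)&\le C^n\rho(D_u)/\vol(u),\label{eq-E2}\\
e_{u,m}(D_u)&\le C^n\rho(D_u)\,\mathcal E_{u,m}(h),\label{eq-E3}\\
\mathcal E_{u,m}(h)&\le C^nb^{2\imath}\,\bar{\mathcal E}_{u,m}.\label{eq-E4}
\end{align}
To see this, note that there are at most $C^n$ pairs $(u,m)$, so a union bound is
allowed. The probability that $m_u(X)=m$ and
$\nu_{u,m}(D_u)<\epsilon\rho(D_u)$ is at most $\epsilon$, which gives
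(\ref{eq-E1}). If weights $w(D)\ge0$ determined by $(h,V)$ sum to at most one,
then $\Pr(w(D_u)>\lambda\rho(D_u))\le1/\lambda$. This gives (\ref{eq-E3}). It
also gives (\ref{eq-E2}), because
$\sum_D\vol(u)\sup_D(G_u*\rho)\le C^n$. Finally, (\ref{eq-E4}) is Markov's
inequality applied to $b^{-2\imath}\mathcal E_{u,m}(h)$.

\textit{Step 5: conclusion.} Work on this event, with $m=m_U(X)$,
$\nu=\nu_{U,m}$ and $f=\rho(D_U)/\vol(U)$. Let $y\in D_U$. By (\ref{eq-E1}),
$(G_U*\nu)(y)\ge C^{-n}f$.

Let $U'$ be obtained from $U$ by removing the last cell in each of $r$ slots. By
(\ref{eq-U}), $\rho(D_{U'})\le b^{2r(1-1/L)}\rho(D_U)$, and so (\ref{eq-E2})
gives $(G_{U'}*\rho)(y)\le C^nb^{-2r/L}f$. By (\ref{eq-dom}), $|\kappa_{U,T}|$
is at most $C^n$ times a sum of such kernels $G_{U'}$ with $r\ge|T|$. Also
$\nu\le\rho$. The terms with $|T|\ge n/L$ therefore contribute at most
$C^nb^{-2n/L^2}f$ to $(G_U*\nu)(y)$. For large $b$ this is less than half of the
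lower bound.

The remaining terms thus contribute at least $C^{-n}f$ at every $y\in D_U$. By
Cauchy--Schwarz, $e_{U,m}(D_U)\ge C^{-n}f\rho(D_U)$. Combining this with
(\ref{eq-E3}), (\ref{eq-E4}) and (\ref{eq-mean}) yields
\[
m_U(X)\le-\log\rho(D_U)+\imath+O(n).
\]
Off the event we use $m_U(X)\le KN$. Since $\E\,\imath^+\le I(h;V)+1$, we obtain
$\E\,m_U(X)\le\Gamma+I(h;V)+O(n)$. By (\ref{eq-class}) and (\ref{eq-Gamma}),
\[
H(X^U\mid U,h,V)\le H(Y^U\mid U,h,V)+I(h;V)+O(n).
\]
By rounding, $H(Y^U\mid X^U,U,h)$ is negligible, and (\ref{eq-Fb}) follows.

\section{Proof of Lemma \ref{lem-K}}\label{app-K}

Put $T=(X,Z)$ and $\mathcal O=(U,Y^U,g,V)$. Draw $T'=(X',Z')$ from the
conditional law of $T$ given $\mathcal O$, independently of everything else given
$\mathcal O$. Then $(T',\mathcal O)$ has the same law as $(T,\mathcal O)$. In
particular, $T'$ is independent of $g$ given $V$, and $Y'=gX'+Z'$ satisfies
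$Y'^U=Y^U$. Thus
\begin{equation}\label{eq-coll}
\big|g(t)(X(t)-X'(t))+Z(t)-Z'(t)\big|\le\sqrt2\,\sigma_{U_t}.
\end{equation}
Let $u_t$ be the largest $s\le U_t$ with $|X(t)-X'(t)|\le\sigma_s$, and let
$u_t=0$ if there is none.

By rounding, $H(X^u\mid X',u)$ is negligible. In slots with $u_t=0$ we use
instead the hypothesis on $X^\emptyset$. Moreover
$I(X;X'\mid u,\mathcal O)\le H(u)$. This proves (\ref{eq-Ka}).

If $u_t<U_t$, then $|X(t)-X'(t)|>\sigma_{u_t+1}$. By (\ref{eq-coll}), the triple
$(T,T',U)$ then confines $g(t)$ to a disc of Gaussian measure at most
$2b^{-2(U_t-u_t-1)}$. A distribution supported on a set of measure $\epsilon$ has
divergence at least $\log(1/\epsilon)$. Hence
\begin{equation}\label{eq-Klow}
I(g;V,T,T',U)\ge\E|U\setminus u|-O(n).
\end{equation}

We now bound the same quantity from above. Let $\mathcal A=(U,u,T'^u)$. When
$u_t\ge1$, (\ref{eq-coll}) gives
$|Z(t)-Z'(t)|\le(|g(t)|+\sqrt2)\sigma_{u_t}$. Therefore $H(\mathcal A\mid T)$ is
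negligible. Since $I(g;V,T)=I(g;V)$,
\[
I(g;V,T,T',U)\le I(g;V)+I(g,T;T'\mid\mathcal A,V)+O(n).
\]
The middle term is at most
\[
I(g;T'\mid\mathcal A,V)+H(Y^U\mid g,\mathcal A,V)+I(T;T'\mid Y^U,g,\mathcal A,V).
\]
Because $T'^u$ is a function of $(T',u)$, the first of these is at most
$I(g;T'\mid U,u,V)\le H(U,u)$, and the third is at most
$I(T;T'\mid u,\mathcal O)\le H(u)$. By rounding, $Y^u=Y'^u$ has negligible
entropy given $(g,\mathcal A)$. The second is therefore at most
$H(Y^U\mid Y^u,u,U,g,V)+O(n)$. Comparison with (\ref{eq-Klow}) proves
(\ref{eq-Kb}).

\section{Consequences for a Code}\label{app-code}

Fix a sequence of codes with vanishing error probability. Let
$r_k=nR_k/\log_2b^2$ and $I_k=I(h_k;F)$. The $h_k$ are independent, so
$\sum_kI_k\le nB/\log_2b^2$. Since $L\log_2b^2/\log_2P\to1$, the quantities
$\sum_kr_k/N$ and $nB/(N\log_2b^2)$ have the same limiting behavior as
$\sum_kR_k/\log_2P$ and $B/\log_2P$. We always let $n\to\infty$, then
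$P\to\infty$, then $L\to\infty$.

Write $X=(X_1,\ldots,X_K)$ and $W=(W_1,\ldots,W_K)$. Let $W_{-j}$ denote all
messages except $W_j$, and let $Y_k=y_k-z_k$ be the noiseless output.

\textit{Profiles.} For each receiver $k$, apply Lemma \ref{lem-F} with $h=h_k$
and $V=(F,W_k,X^\emptyset)$, for which $I(h;V)=I_k$. Call the resulting profile
$U_k$.

Next, list the transmitters in an order that ends with $k$. Let $J_{kj}$ be the
sum of the terms $h_{ki}X_i$ up to and including $i=j$. Let $W_{>j}$ be the
messages of the transmitters listed after $j$. For $j\ne k$, apply Lemma
\ref{lem-K} to $g=h_{kj}$, $X=X_j$, $Y=J_{kj}$ and $U=U_k$, with $V$ consisting
of $F$, $W_{>j}$ and the gains $h_{ki}$ listed before $j$. Call the resulting
profile $u_{kj}$, and set $u_{kk}=U_k$. By the chain rule, the terms $I(g;V)$ in
these $K-1$ applications sum to at most $I_k$. In all applications, the level-$0$
quantizations have negligible entropy by the power constraint and rounding.

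\textit{Side information.} Each $J_{kj}$ is tied to the previous partial sum and
to $X_j$ by one linear equation. Given $\bH$ and the level-$s$ squares of any two
of these three signals in slot $t$, the square of the third is known up to an
integer offset of size at most a constant times
$1+|h_{kj}(t)|+|h_{kj}(t)|^{-1}$. Let $\mathcal C$ consist of all these offsets,
the level-$0$ squares of all these signals, and all the profiles above. Then
$H(\mathcal C)$ is negligible. Put $\Omega=(F,\bH,\mathcal C)$.

Given $\Omega$, the following hold exactly for every profile $S$. The input $X^S$
determines $Y_k^S$. Given $W_{-j}$, each of $X_j^S$ and $Y_k^S$ determines the
other. Given $W_{>j}$, each of $J_{kj}^S$ and $Y_k^S$ determines the other.

\textit{Basic inequalities.} We claim that
\begin{align}
H(W_k\mid W_{-k},\Omega)&\ge r_k-O(n),\label{eq-P0}\\
H(W_k\mid Y_k^{U_k},\Omega)&=O(n),\label{eq-P1}\\
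H(X^{U_k}\mid Y_k^{U_k},\Omega)&\le I_k+O(n),\label{eq-P2}\\
H(X_j^{u_{kj}}\mid Y_k^{U_k},W_{>j},\Omega)&=O(n)\quad\text{for all }j,\label{eq-P3}\\
\sum_{j\ne k}\Big[\E|U_k\setminus u_{kj}|-H(Y_k^{U_k}\mid Y_k^{u_{kj}},W_k,\Omega)\Big]
&\le I_k+O(n).\label{eq-P4}
\end{align}

Inequality (\ref{eq-P0}) holds because $W$ is independent of $(F,\bH)$ and
$H(\mathcal C)$ is negligible.

For (\ref{eq-P1}), start from Fano's inequality. Given $(F,h_k)$, the other gains
are independent of $(W,y_k)$ and can be dropped. Replacing $y_k$ by $Y_k^\top$
costs at most $I(W_k;y_k\mid Y_k^\top,h_k,F)\le n\log3$, because $Y_k^\top$
locates $Y_k(t)$ to within $\sqrt2$. By (\ref{eq-Fa}),
$I(W_k;Y_k^\top\mid Y_k^{U_k},U_k,h_k,F)=O(n)$. This gives (\ref{eq-P1}).

Inequality (\ref{eq-P2}) follows from (\ref{eq-Fb}) and (\ref{eq-P1}).
Inequality (\ref{eq-P3}) follows from (\ref{eq-Ka}) for $j\ne k$, and from
(\ref{eq-P1}) for $j=k$.

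For (\ref{eq-P4}), consider the entropy in (\ref{eq-Kb}). Conditioning it further
on $\Omega$ lowers it by at most $I(W;\bH,\mathcal C\mid g,V)\le H(\mathcal C)$.
It then equals $H(Y_k^{U_k}\mid Y_k^{u_{kj}},W_{>j},\Omega)$. This is at most the
entropy in (\ref{eq-P4}), since $W_{>j}$ includes $W_k$.

\textit{Input entropies.} Write $H_\omega$ for entropy given $\Omega=\omega$, and
define
\[
A_j(S)=H_\omega(X_j^S\mid W_{-j}),\qquad A=\sum_jA_j .
\]
For each $\omega$ these functions are nondecreasing and submodular on profiles,
and they vanish at $\emptyset$. Let $S$ be any profile determined by $\Omega$. By
(\ref{eq-P0}),
\begin{equation}\label{eq-Q1}
r_k\le\E A_k(S)+H(W_k\mid X^S,W_{-k},\Omega)+O(n).
\end{equation}
By the chain rule, $A(U_k\cup S)-A(S)\le H_\omega(X^{U_k}\mid X^S)$. Also
$H_\omega(Y_k^{U_k}\mid X^S)\le|U_k\setminus S|$. Hence (\ref{eq-P2}) gives
\begin{equation}\label{eq-Q2}
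\E\big[A(U_k\cup S)-A(S)-|U_k\setminus S|\big]\le I_k+O(n).
\end{equation}

\section{Proof of Theorem \ref{thm-full}}\label{app-full}

Fix $k$ and put $U=U_k$, $w_k=\E|U|/N$, $\alpha_j=\E A_j(U)/N$, $d_j=r_j/N$ and
$D=\sum_jd_j$. In this appendix all inequalities hold up to $O(1/L)$. We have
\begin{align}
\alpha_k&\ge d_k,\label{eq-t1}\\
d_k+\alpha_j&\le w_k&&(j\ne k),\label{eq-t2}\\
d_i+d_j&\le\alpha_i+\alpha_j+1-w_k&&(i\ne j),\label{eq-t3}\\
I_k/N&\ge\textstyle\sum_j\alpha_j-w_k.\label{eq-t4}
\end{align}
Here (\ref{eq-t1}) follows from (\ref{eq-Q1}) and (\ref{eq-P1}), and
(\ref{eq-t4}) is (\ref{eq-Q2}) with $S=\emptyset$. For (\ref{eq-t2}), note that
$r_k\le\E|U|-H(Y_k^U\mid W_k,\Omega)+O(n)$ by (\ref{eq-P0}) and (\ref{eq-P1}),
while $H(Y_k^U\mid W_k,\Omega)\ge H(Y_k^U\mid W_{-j},\Omega)=\E A_j(U)$.

For (\ref{eq-t3}), let $W'$ be the messages other than $W_i$ and $W_j$. Adding
(\ref{eq-Q1}) for $i$ and $j$ gives
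\[
r_i+r_j\le\E A_i(U)+\E A_j(U)+H(W_i,W_j\mid X^U,W',\Omega)+O(n).
\]
Given $(W',\Omega)$, the signal $Y_i^\top$ determines $W_i$ up to entropy $O(n)$.
Together with $W_i$ it determines $X_j^\top$, hence $Y_j^\top$, and hence $W_j$
up to entropy $O(n)$. The last entropy above is therefore at most
$H(Y_i^\top\mid X^U,\Omega)+O(n)\le N-\E|U|+O(n)$.

Averaging (\ref{eq-t3}) over pairs $i,j\ne k$ gives
\begin{equation}\label{eq-t5}
\sum_{j\ne k}\alpha_j\ge D-d_k-\frac{K-1}{2}(1-w_k).
\end{equation}
Averaging (\ref{eq-t2}) over $j$ and inserting (\ref{eq-t5}) gives
$w_k\ge2d_k+2(D-d_k)/(K-1)-1$. Thus $\sum_kw_k\ge4D-K$. Finally, (\ref{eq-t1}),
(\ref{eq-t4}) and (\ref{eq-t5}) give
\[
I_k/N\ge D-\frac{K-1}{2}+\frac{K-3}{2}\,w_k .
\]
Summing over $k$, we obtain
\[
\sum_kI_k/N\ge KD-\frac{K(K-1)}{2}+\frac{K-3}{2}(4D-K)=(K-2)(3D-K).
\]

\section{Proof of Theorem \ref{thm-curve}}\label{app-curve}

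We may assume $D>4$. Lemma \ref{lem-F} is effective against a receiver that uses
many cells, and Lemma \ref{lem-K} against one whose cells contain little
interference. The proof averages the two bounds. All objects below are defined
separately for each $\omega$.

\textit{Step 1: the load of a cell.} We use the lexicographically optimal base of
$A$ \cite{Fujishige}. Take the largest nonempty profile that minimizes
$A(S)/|S|$, and let $x_c$ equal this ratio on its cells. Replace $A$ by its
increments over that profile, and repeat. By submodularity the successive ratios
increase, and we obtain numbers $x_c\ge0$ with two properties. First,
$\sum_{c\in S}x_c\le A(S)$ for every profile $S$. Second, each set
$S_\lambda=\{c:x_c\le\lambda\}$ is a profile for which equality holds. Put
$v=S_4$.

\textit{Step 2: the free space of a cell.} Fix $k$, and write $U=U_k$, $Y=Y_k$
and $\mathcal U=U\setminus v$. For $c\in U$, let $a_c$ be the number of $j\ne k$
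with $c\notin u_{kj}$. Order the cells of $U$ by increasing $x_c$, breaking ties
by increasing $a_c$ and then by level. Both $x_c$ and $a_c$ are nondecreasing in
the level within a slot, so every initial segment of this order is a profile.

Let $\Pi_c$ be the set of cells preceding $c$, and define
\[
i_c=H_\omega(Y^{\Pi_c\cup\{c\}}\mid Y^{\Pi_c},W_k)\in[0,1],\qquad p_c=1-i_c .
\]
By the chain rule,
$H_\omega(Y^U\mid Y^{u_{kj}},W_k)\le\sum_{c\in U\setminus u_{kj}}i_c$. Hence
(\ref{eq-P4}) gives
\begin{equation}\label{eq-c1}
\E\sum_{c\in\mathcal U}a_cp_c\le I_k+O(n).
\end{equation}
From (\ref{eq-Q2}) with $S=v$ and Step 1 we also have
\begin{equation}\label{eq-c2}
\E\sum_{c\in\mathcal U}(x_c-1)\le I_k+O(n).
\end{equation}

\textit{Step 3: a heavy load needs many undecoded interferers.} For
$c\in\mathcal U$ put
\[
\zeta_{j,c}=A_j(\Pi_c\cup\{c\}\cup v)-A_j(\Pi_c\cup v),\qquad
e_c=\sum_{j:\,c\in u_{kj}}\zeta_{j,c}.
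\]
For $j\ne k$ we have
$\zeta_{j,c}\le H_\omega(Y^{\Pi_c\cup\{c\}}\mid Y^{\Pi_c},W_{-j})\le i_c$. Since
$u_{kk}=U$, it follows that
\begin{equation}\label{eq-c3}
\sum_j\zeta_{j,c}\le a_ci_c+e_c .
\end{equation}
By submodularity, $\sum_ce_c\le\sum_j[A_j(u_{kj}\cup v)-A_j(v)]$. By
(\ref{eq-P3}), the mean of the $j$-th term is at most
\[
H(X_j^{u_{kj}}\mid X^v,W_{>j},\Omega)\le I(W_j;Y^U\mid X^v,W_{>j},\Omega)+O(n).
\]
These mutual informations sum to $I(W;Y^U\mid X^v,\Omega)\le\E|\mathcal U|$.
Therefore
\begin{equation}\label{eq-c4}
\E\sum_{c\in\mathcal U}e_c\le\E|\mathcal U|+O(n).
\end{equation}

Call the cells of $\mathcal U$ with a common value $x_c=\lambda$ a
\textit{layer}. Let $\Pi$ be an initial segment of this layer, and let
$S^-=\{c:x_c<\lambda\}$. Submodularity and Step 1 give
\begin{equation}\label{eq-c5}
\sum_{c\in\Pi}\sum_j\zeta_{j,c}\ge A(S^-\cup\Pi)-A(S^-)\ge\sum_{c\in\Pi}x_c .
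\end{equation}
Put $x_c'=x_c-4>0$ and $\eta_c=(3-a_c/x_c')^+\in[0,3]$. These weights are
nonincreasing along each layer. Summation by parts in (\ref{eq-c5}), followed by
(\ref{eq-c3}), gives
\begin{equation}\label{eq-c6}
\sum_{c\in\mathcal U}\eta_c(x_c'-a_ci_c)\le3\sum_{c\in\mathcal U}e_c .
\end{equation}
In each cell,
\begin{equation}\label{eq-c7}
a_c(1-i_c)+\eta_c(x_c'-a_ci_c)\ge x_c'(3-4i_c).
\end{equation}
Indeed, both sides are affine in $i_c$. With $\xi=a_c/x_c'$, the case $i_c=0$
reads $\xi+(3-\xi)^+\ge3$, and the case $i_c=1$ reads
$(3-\xi)^+(\xi-1)\le1$. Both are true.

Combining (\ref{eq-c1}), (\ref{eq-c4}), (\ref{eq-c6}) and (\ref{eq-c7}) yields
\[
\E\sum_{c\in\mathcal U}\big[x_c'(4p_c-1)-3\big]\le I_k+O(n).
\]
We add (\ref{eq-c2}), in which $x_c-1=x_c'+3$, and divide by two:
\begin{equation}\label{eq-c8}
2\,\E\sum_{c\in U_k}(x_c-4)^+p_c\le I_k+O(n).
\end{equation}

\textit{Step 4: summing over users.} Write $p_{k,c}$ for the value of $p_c$ at
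receiver $k$. The set $U\cap S_\lambda$ is an initial segment of the order. By
(\ref{eq-P1}),
\[
H(W_k\mid X^{S_\lambda},\Omega)\le I(W_k;Y^U\mid Y^{U\cap S_\lambda},\Omega)+O(n)
\le\E\sum_{c\in U_k:\,x_c>\lambda}p_{k,c}+O(n).
\]
Inserting this into (\ref{eq-Q1}) and summing over $k$ gives, for every
$\lambda$,
\[
\sum_kr_k\le\E\sum_{c:\,x_c\le\lambda}x_c
+\sum_k\E\sum_{c\in U_k:\,x_c>\lambda}p_{k,c}+O(n).
\]
Integrate this over $4\le\lambda\le2D$. In the first term on the right, each
cell contributes $x_c(2D-\max\{x_c,4\})^+\le D^2$. By (\ref{eq-c8}), the second
term contributes at most $\frac12\sum_kI_k+O(n)$. Thus
\[
(2D-4)\sum_kr_k\le ND^2+\tfrac12\sum_kI_k+O(n).
\]
Dividing by $N$ and taking limits gives
$\beta^*(D)\ge2(2D-4)D-2D^2=2D(D-4)$.

\end{document}
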